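\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsmax}{\varepsilon_{\max}}
\newcommand{\epsbar}{\bar{\varepsilon}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}

\title{A Short Proof of the Minimax Length of Adaptive\\ Confidence Intervals in Efron's Two-Groups Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Efron's Gaussian two-groups model, an unknown fraction $\eps$ of $n$ observations have arbitrary means, and the rest share a null mean $\theta$. Wang, Chai and Gao showed that, when the variance $\sigma^2$ is known, confidence intervals for $\theta$ that adapt to $\eps$ have minimax length of order
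\[
\sigma\Big(n^{-1/4}+\frac{\eps^{1/2}}{\sqrt{1\vee\log(en\eps^2)}}\Big),
\]
and that this length is attainable in polynomial time. We give a short, self-contained proof of both the upper and the lower bound.

Our interval is read off a deconvolution kernel estimate at the data points. It needs no pilot estimator, and its stochastic error is controlled by Markov's inequality. Our lower bound obtains both terms of the rate from one construction, using Taylor's formula and a Gaussian integral. When $\sigma^2$ is unknown, the same construction supplies the $\eps$-dependent term missing from the previous lower bound.
\end{abstract}

\section{Introduction}
For a Gaussian sample with known variance, the best confidence interval for the mean has length of order $\sigma/\sqrt n$, and the proof is elementary. This paper shows that an elementary proof is still available after an unknown fraction of the means have been moved. The setting is Efron's two-groups model \cite{Efr04}, in which $X_1,\dots,X_n$ are drawn independently from
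\[
P_{\theta,\sigma,\eps,Q}=(1-\eps)\cN(\theta,\sigma^2)+\eps\,Q*\cN(0,\sigma^2).
\]
The location $\theta\in\R$, the proportion $\eps\in[0,\epsmax]$ and the probability distribution $Q$ are unknown. The bound $\epsmax\in(0,1/2)$ and an error probability $\delta$ are given. Unless stated otherwise, $\sigma$ is also given. An interval $\CI$ is judged by two properties:
\begin{itemize}
\item \textbf{coverage:}
\begin{equation}\label{eq:coverage}
P^n_{\theta,\sigma,\eps',Q}(\theta\in\CI)\ge1-\delta\qquad\text{for all }\theta,\ Q\text{ and }\eps'\in[0,\epsmax];
\end{equation}
\item \textbf{length at most $r$ at contamination level $\eps$:}
\begin{equation}\label{eq:length}
P^n_{\theta,\sigma,\eps,Q}(|\CI|\le r)\ge1-\delta\qquad\text{for all }\theta,\ Q.
\end{equation}
\end{itemize}
The main theorem of Wang, Chai and Gao \cite[Theorems 1 and 3]{WCG26} identifies the best possible $r$, up to constants depending on $\delta$ and $\epsmax$, as $\sigma\rho(n,\eps)$, where
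\begin{equation}\label{eq:rate}
\rho(n,\eps)=n^{-1/4}+\sqrt{\eps/\ell},\qquad \ell=1\vee\log(en\eps^2).
\end{equation}
One polynomial-time interval attains this length for all $\eps$ at once.

\subsection{Two Obstacles in the Existing Proof}
\subsubsection{A Single Frequency Determines the Location Only Modulo a Period}
The interval of \cite{WCG26} tests each candidate location against finitely many values of the empirical characteristic function. Every such test is periodic in the candidate, so the search is first confined by a pilot estimator of accuracy $\sigma/\sqrt{\log n}$. Most of the work lies in that pilot. It combines a blockwise variance estimator from \cite{KG25}, the sample median, and a minimization over grids of locations, variances and frequencies.

\subsubsection{Matching Many Moments Must Not Destroy the Null Atoms}
The lower bound of \cite{WCG26} treats the two terms of \eqref{eq:rate} separately. The second term uses priors that agree in about $\ell$ moments and yet each have a dominant atom. They are found by tilting and integrating a binomial expansion twice, and their weights are estimated through the partial fraction expansion of the cotangent. A Hermite-polynomial inequality and a Poisson tail bound then turn the matched moments into a $\chi^2$ bound.

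\subsection{Main Contributions}
We prove the theorem without either of these constructions.
\begin{itemize}
\item \textbf{An interval without a pilot (Theorem~\ref{thm:upper}).} Averaging over frequencies with a triangular weight produces the Fej\'er kernel, which has a single highest peak. Periodicity disappears, and one inequality for this kernel both localizes $\theta$ and gives the sharp length. The interval differs from that of \cite{WCG26}. It has the same guarantee, and its coverage holds for every $n$.
\item \textbf{One construction for the whole lower bound (Theorem~\ref{thm:lower}).} We start from a two-point prior of mean zero, cancel its low frequencies by smoothing, and multiply by $e^{-x^2/2}$. The last step turns the $\chi^2$ bound into a Gaussian average of a Fourier transform. The two terms of the rate correspond to two choices of bandwidth.
\end{itemize}
These proofs use no outside result beyond textbook facts. As a by-product, Theorem~\ref{thm:unknown} raises the unknown-variance lower bound of \cite{WCG26} from $\sigma n^{-1/8}$ to $\sigma(n^{-1/8}+\eps^{1/4}/\sqrt\ell)$.

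\paragraph{Notation.} We write $|I|$ for the diameter of $I\subseteq\R$, $\delta_x$ for a point mass, and $h_\pm$ for the positive and negative parts of a function $h$. Integrable functions are identified with the measures they define, and $\widehat\lambda(t)=\int e^{\im tx}\dif\lambda(x)$. The variable $Z$ is standard normal, with density $g$. We set $\chi^2(P_0,P_1)=\int(p_0-p_1)^2/p_1$ for laws with densities $p_0,p_1$. Constants hidden by $\lesssim$ depend at most on $\delta$ and $\epsmax$.

\subsection{Related Literature}
\paragraph{Adaptive robust confidence intervals.} Luo and Gao \cite{LG24} studied the problem under Huber's contamination. The reduction to testing, and the device of intersecting intervals that are valid simultaneously over a scale parameter, both appear there. Later work treats missing data \cite{MVGS26} and high dimensions \cite{DGKL26}. For Efron's model, we know of no proof of \eqref{eq:rate} other than that of \cite{WCG26}. From that paper we keep the frequency scales $\sqrt k$, the use of exponentially growing slack terms, and the two-point prior behind the $n^{-1/4}$ term.

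\paragraph{Fourier methods for the two-groups model.} Our statistic is a deconvolution kernel estimate \cite{SC90}. Centered at a known null location, it is the statistic Jin \cite{Jin08} used to estimate the nonnull proportion. We evaluate it at other centers and use its value to bound the distance to $\theta$. Lower bounds based on characteristic functions that agree near the origin appear in \cite{CJ10,KG25}, and \cite{DIKL26} uses a smooth frequency window for this purpose.

\paragraph{Analytic tools.} Our smoothing estimate follows the usual proof of Bernstein's inequality for band-limited functions. The Gaussian integral in Lemma~\ref{lem:damping} is the standard second-moment calculation for mixtures \cite{IS03}, in a form equivalent to the Fourier--Wiener isometry \cite{CM47}. Kim \cite{Kim14} combines Fourier transforms with Gaussian-weighted perturbations in other lower bounds for normal mixtures.

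\subsection{Paper Organization}
Section~\ref{sec:overview} proves the two lemmas that drive the argument. Sections~\ref{sec:upper} and~\ref{sec:known} complete the upper and lower bounds. Section~\ref{sec:unknown} treats unknown variance, and Section~\ref{sec:discussion} returns to the interval of \cite{WCG26}. The appendix concerns only these last two topics and is not needed for the main theorem.

\section{Preliminaries and Overview of Techniques}\label{sec:overview}
When $\sigma$ is known, we divide the data by $\sigma$ and assume $\sigma=1$. The observations then have law $\nu*\cN(0,1)$ with $\nu=(1-\eps)\delta_\theta+\eps Q$. A probability distribution $\nu$ has this form exactly when $\nu(\{\theta\})\ge1-\eps$. Thus the upper bound must locate a dominant atom, and the lower bound must hide one. Throughout, $\gamma=1/2-\epsmax>0$.

\subsection{Locating the Atom with the Fej\'er Kernel}
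The Fej\'er kernel
\[
K(x)=\int_{-1}^1(1-|u|)e^{\im ux}\dif u=\Big(\frac{\sin(x/2)}{x/2}\Big)^2
\]
takes values in $[0,1]$ and satisfies
\begin{equation}\label{eq:fejer}
\frac{x^2}{16}K(x)\le1-K(x)\le\frac{x^2}{12}\qquad(x\in\R).
\end{equation}
The right inequality follows by integrating $1-\cos(ux)\le u^2x^2/2$. For the left one, the double-angle formula gives $K(x)\le\cos^2(x/4)$, and then $1-K(x)\ge\sin^2(x/4)\ge\frac14\sin^2(x/2)=x^2K(x)/16$.

For an integer $k\ge1$, define the \emph{deficit} of $\nu$ at $\mu\in\R$ by
\[
D_k(\mu)=\int\big[1-K(\sqrt k(\eta-\mu))\big]\dif\nu(\eta).
\]
The deficit is small near $\theta$, and a small deficit is possible only near $\theta$.

\begin{Lemma}\label{lem:deficit}
For every $\mu\in\R$ and $k\ge1$:
\begin{enumerate}
\item[(a)] $D_k(\mu)\le\eps+k(\theta-\mu)^2/12$;
\item[(b)] if $D_k(\mu)\le U\le1/2$, then $\gamma k(\theta-\mu)^2\le16U$.
\end{enumerate}
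\end{Lemma}
\begin{proof}
Put $x=\sqrt k(\theta-\mu)$. Since $0\le K\le1$,
\[
(1-\eps)(1-K(x))\le D_k(\mu)\le 1-K(x)+\eps.
\]
The right inequality and \eqref{eq:fejer} give (a). In (b), the left inequality first gives $(1-\eps)K(x)\ge1-\eps-U\ge\gamma$. Using it again with \eqref{eq:fejer} gives $U\ge(1-\eps)K(x)x^2/16\ge\gamma x^2/16$.
\end{proof}

Part (b) does not involve $\eps$, which is why it yields an adaptive interval.

\subsection{Hiding the Atom by Gaussian Damping}
Given finite, nonzero, positive measures $\lambda_0,\lambda_1$ on $\R$, define
\begin{equation}\label{eq:damping}
m_i=\int e^{-x^2/2}\dif\lambda_i(x),\qquad \dif\nu_i(x)=\frac{e^{-x^2/2}}{m_i}\dif\lambda_i(x),\qquad P_i=\nu_i*\cN(0,1).
\end{equation}
The factor $e^{-x^2/2}$ barely changes an atom near the origin. It also makes the divergence between $P_0$ and $P_1$ easy to bound.

\begin{Lemma}\label{lem:damping}
Let $p_i$ be the density of $P_i$. If $m_0\ge1/2$ and $p_1\ge g/4$, then
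\[
\chi^2(P_0,P_1)\le16\,\E\big|\widehat\lambda_0(Z)-\widehat\lambda_1(Z)\big|^2 .
\]
\end{Lemma}
\begin{proof}
For any real $s$, we have $\int(p_0-sp_1)^2/p_1=\chi^2(P_0,P_1)+(1-s)^2$. Taking $s=m_1/m_0$ gives $\chi^2(P_0,P_1)\le16\int(m_0p_0-m_1p_1)^2/g$. With $\lambda=\lambda_0-\lambda_1$,
\[
m_0p_0(z)-m_1p_1(z)=g(z)\int e^{xz-x^2}\dif\lambda(x).
\]
Since $\E e^{(x+y)Z-x^2-y^2}=e^{-(x-y)^2/2}=\E e^{\im(x-y)Z}$, we obtain
\[
\int\frac{(m_0p_0-m_1p_1)^2}{g}=\iint e^{-(x-y)^2/2}\dif\lambda(x)\dif\lambda(y)=\E|\widehat\lambda(Z)|^2 .
\]
Fubini's theorem applies because $\lambda$ has finite total variation and $e^{-(x-y)^2/2}\le1$.
\end{proof}

It therefore suffices to make $\widehat\lambda_0$ and $\widehat\lambda_1$ agree on a long interval and stay close outside it. We will not need to control the tails or the total masses of $\lambda_0$ and $\lambda_1$ precisely.

\section{Construction of the Confidence Interval}\label{sec:upper}
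We estimate $D_k(\mu)$, and define an upper confidence bound for it, by
\begin{gather}
D_{n,k}(\mu)=1-\frac1n\sum_{j=1}^n\int_{-1}^1(1-|u|)\,e^{ku^2/2}\cos\big(\sqrt k\,u(X_j-\mu)\big)\dif u,\label{eq:Dn}\\
U_k(\mu)=D_{n,k}(\mu)+\Delta_k,\qquad \Delta_k=\frac{4e^k}{\delta\sqrt n}.\nonumber
\end{gather}
Call a pair $(j,k)$ with $1\le j\le n$ and $1\le k\le\lceil\log(en)\rceil$ \emph{admissible} if $U_k(X_j)\le1/2$. Following Lemma~\ref{lem:deficit}(b), set
\begin{equation}\label{eq:CI}
\CI=\big\{\mu\in\R:\ \gamma k(\mu-X_j)^2\le16\,U_k(X_j)\text{ for every admissible }(j,k)\big\}.
\end{equation}
This is an intersection of intervals centered at data points, so it is an interval. For general $\sigma$, compute it from $X_1/\sigma,\dots,X_n/\sigma$ and multiply it by $\sigma$.

\begin{Theorem}\label{thm:upper}
Let $\delta\in(0,1)$ and $\epsmax\in(0,1/2)$, and let $\sigma$ be known. The interval \eqref{eq:CI} satisfies \eqref{eq:coverage} for every $n$. If $n\ge(42/(\gamma\delta))^4$, then for all $\theta$, $Q$ and $\eps\in[0,\epsmax]$,
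\[
P^n_{\theta,\sigma,\eps,Q}\Big(\theta\in\CI,\ |\CI|\le\frac{105}{\sqrt{\gamma\delta}}\,\sigma\rho(n,\eps)\Big)\ge1-\delta .
\]
\end{Theorem}

\subsection{Uniform Concentration from Markov's Inequality}
\begin{Lemma}\label{lem:concentration}
With probability at least $1-\delta/2$, we have $|D_{n,k}(\mu)-D_k(\mu)|\le\frac45\Delta_k$ for all $\mu\in\R$ and all $k\ge1$.
\end{Lemma}
\begin{proof}
Let $\phi(t)=e^{-t^2/2}\widehat\nu(t)$ and $\phi_n(t)=n^{-1}\sum_je^{\im tX_j}$. The integral formula for $K$ gives
\[
D_k(\mu)=1-\int_{-1}^1(1-|u|)\,e^{ku^2/2-\im\sqrt k\,u\mu}\phi(\sqrt k\,u)\dif u,
\]
and $D_{n,k}(\mu)$ is the same expression with $\phi_n$ in place of $\phi$. Hence
\[
\sup_\mu|D_{n,k}(\mu)-D_k(\mu)|\le S_k:=e^{k/2}\int_{-1}^1(1-|u|)\,\big|\phi_n(\sqrt k\,u)-\phi(\sqrt k\,u)\big|\dif u .
\]
Since $\E|\phi_n(t)-\phi(t)|^2\le1/n$ for each $t$, we have $\E S_k\le e^{k/2}/\sqrt n$. By Markov's inequality, the probability that $S_k>\frac45\Delta_k$ for some $k$ is at most $\frac{5\delta}{16}\sum_{k\ge1}e^{-k/2}<\delta/2$.
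\end{proof}

\subsection{Coverage and Length Guarantees}
We now prove Theorem~\ref{thm:upper}. On the event of Lemma~\ref{lem:concentration},
\begin{equation}\label{eq:sandwich}
D_k(\mu)\le U_k(\mu)\le D_k(\mu)+2\Delta_k\qquad\text{for all }\mu\text{ and }k.
\end{equation}

\paragraph{Coverage.} By \eqref{eq:sandwich} and Lemma~\ref{lem:deficit}(b), $\theta$ satisfies every constraint in \eqref{eq:CI}.

\paragraph{Length.} One good admissible pair is enough. Each observation lies within $n^{-1/4}$ of $\theta$ with probability at least $\frac12\cdot2n^{-1/4}g(1)\ge n^{-1/4}/5$. So some $X_j$ does, except with probability at most $\exp(-n^{3/4}/5)\le5n^{-3/4}\le\delta/2$.

Put $\epsbar=\eps\vee n^{-1/2}$, so that $\ell=\log(en\epsbar^2)$, and take $k=\lceil\ell/4\rceil\le\lceil\log(en)\rceil$. Then $e^k\le e^{5/4}n^{1/4}\epsbar^{1/2}$. By \eqref{eq:sandwich} and Lemma~\ref{lem:deficit}(a),
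\[
U_k(X_j)\le\eps+\frac{k}{12\sqrt n}+2\Delta_k\le\eps+3\Delta_k\le\eps+\frac{42}{\delta}\,\epsbar^{1/2}n^{-1/4}.
\]
The right side is at most $\epsmax+\gamma=1/2$ by the condition on $n$, so $(j,k)$ is admissible. It is also at most $43\epsbar/\delta$, because $n^{-1/4}\le\epsbar^{1/2}$. Therefore
\[
|\CI|\le8\sqrt{\frac{U_k(X_j)}{\gamma k}}\le16\sqrt{\frac{43\,\epsbar}{\gamma\delta\ell}}\le\frac{105}{\sqrt{\gamma\delta}}\,\rho(n,\eps).
\]
The two events used have total failure probability at most $\delta$. \qed

\begin{Remark}[Polynomial running time]\label{rmk:time}
The interval requires $O(n^2\log(en))$ of the integrals in \eqref{eq:Dn}. An error of $n^{-1/2}\le\Delta_k/5$ in each of them preserves \eqref{eq:sandwich}, and hence the theorem. The weight $(1-|u|)e^{ku^2/2}$ is $(1+k)e^{k/2}$-Lipschitz on $[-1,1]$. This accuracy is therefore reached, whatever the data, by replacing the weight with a step function on $O(n\log(en))$ equal cells and integrating the cosine exactly on each cell.
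\end{Remark}

\section{Minimax Lower Bounds}\label{sec:lower}
We use the standard reduction to two hypotheses, as in \cite{LG24,WCG26}.

\begin{Lemma}\label{lem:test}
Let $\delta\in(0,1/3)$ and $b>0$. Suppose that each of $P_0^n(b\in\CI)$, $P_1^n(0\in\CI)$ and $P_1^n(|\CI|\le r)$ is at least $1-\delta$. If $n\chi^2(P_0,P_1)\le\log(1+(1-3\delta)^2)$, then $r\ge b$.
\end{Lemma}
\begin{proof}
If $r<b$, then $P_1^n(b\in\CI)\le2\delta$. This gives the contradiction
\[
1-3\delta\le\mathrm{TV}(P_0^n,P_1^n)\le\tfrac12\sqrt{(1+\chi^2(P_0,P_1))^n-1}\le\tfrac12(1-3\delta).\qedhere
\]
\end{proof}

Fix an even, smooth, compactly supported function $\widehat V:\R\to[0,1]$ that equals $1$ on $[-1,1]$. Its inverse Fourier transform $V$ is a real Schwartz function. For $T\ge0$, let $V_T(x)=TV(Tx)$; in particular, $V_0=0$. Then
\begin{equation}\label{eq:V}
\|V_T''\|_1=T^2\|V''\|_1,\qquad 0\le1-\widehat{V_T}(t)\le\mathbf 1\{|t|\ge T\}.
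\end{equation}

\subsection{The Known-Variance Lower Bound}\label{sec:known}
\begin{Theorem}\label{thm:lower}
Let $\delta\in(0,1/3)$ and $\epsmax\in(0,1/2)$, and let $\sigma$ be known. For every $n\ge1$ and $\eps\in[0,\epsmax]$, any interval satisfying \eqref{eq:coverage} and \eqref{eq:length} has $r\gtrsim\sigma\rho(n,\eps)$.
\end{Theorem}
\begin{proof}
Let $a=\epsmax/3$, and let $c>0$ be a small constant depending only on $\delta$ and $\epsmax$. We show that $r\ge b$ for each of the two choices
\[
(b,T)=(cn^{-1/4},\,0)\qquad\text{and}\qquad(b,T)=\big(c\sqrt{\eps/\ell},\,2\sqrt\ell\big),
\]
the second being needed only when $\eps>0$. Both choices satisfy
\begin{equation}\label{eq:bT}
b\le c,\qquad b^2T^2\le4c^2\eps,\qquad b^4e^{-T^2/4}\le c^4/n .
\end{equation}

\paragraph{The construction.} Let $Y$ equal $1$ with probability $1-a$ and $-(1-a)/a$ with probability $a$. Then $\E Y=0$ and $\E Y^2\le1/a$. Let $\Pi$ be the law of $bY$, and set
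\[
h=(\Pi-\delta_0)*V_T,\qquad \lambda_0=\Pi+h_-,\qquad\lambda_1=\delta_0+h_+ .
\]
Define $m_i$, $\nu_i$ and $P_i$ by \eqref{eq:damping}.

\paragraph{The atoms.} Since $\E Y=0$, Taylor's formula gives
\[
h(x)=\E\big[V_T(x-bY)-V_T(x)\big]=b^2\,\E\Big[Y^2\int_0^1(1-s)V_T''(x-sbY)\dif s\Big].
\]
Thus $\|h\|_1\le b^2T^2\|V''\|_1/(2a)$. For small $c$, \eqref{eq:bT} gives $\|h\|_1\le a\eps$ and $b^2/2\le a$. It follows that $m_0,m_1\le1+a\eps$, and
\begin{equation}\label{eq:atoms}
\nu_0(\{b\})=\frac{(1-a)e^{-b^2/2}}{m_0}\ge\frac{1-2a}{1+a}\ge1-\epsmax,\qquad \nu_1(\{0\})=\frac1{m_1}\ge1-\eps .
\end{equation}
So $P_0$ belongs to the model with parameters $(b,\epsmax)$, and $P_1$ belongs to the model with parameters $(0,\eps)$. Moreover, $m_0\ge1-2a\ge1/2$ and $p_1\ge g/2$.

\paragraph{The divergence.} We have $\lambda_0-\lambda_1=\Pi-\delta_0-h$, and $|\widehat\Pi(t)-1|\le b^2t^2/(2a)$ because $\E Y=0$. By \eqref{eq:V},
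\[
\big|\widehat\lambda_0(t)-\widehat\lambda_1(t)\big|=\big|\widehat\Pi(t)-1\big|\big(1-\widehat{V_T}(t)\big)\le\frac{b^2t^2}{2a}\mathbf 1\{|t|\ge T\}.
\]
Lemma~\ref{lem:damping} and \eqref{eq:bT} now yield
\[
\chi^2(P_0,P_1)\le\frac{4b^4}{a^2}\,\E\big[Z^4\mathbf 1\{|Z|\ge T\}\big]\le\frac{4b^4}{a^2}\,e^{-T^2/4}\,\E\big[Z^4e^{Z^2/4}\big]\lesssim\frac{c^4}{n}.
\]
For small $c$, Lemma~\ref{lem:test} gives $r\ge b$. Averaging over the two choices gives $r\ge c\rho(n,\eps)/2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, with Remark~\ref{rmk:time}, complete the proof of the main theorem.

\subsection{The Unknown-Variance Lower Bound}\label{sec:unknown}
The proof above used only one matched moment between $\Pi$ and $\delta_0$. When $\sigma$ is unknown, a narrow Gaussian can take the place of $\delta_0$, and three moments can be matched.

\begin{Theorem}\label{thm:unknown}
Let $\delta\in(0,1/3)$ and $\epsmax\in(0,1/2)$. Suppose that one interval satisfies \eqref{eq:coverage} for all $\sigma>0$, and satisfies \eqref{eq:length} at some $\sigma>0$ and $\eps\in[0,\epsmax]$. Then
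\[
r\gtrsim\sigma\Big(n^{-1/8}+\frac{\eps^{1/4}}{\sqrt{1\vee\log(en\eps^2)}}\Big).
\]
\end{Theorem}
The proof is in Appendix~\ref{app:unknown}. The first term is \cite[Theorem 4]{WCG26}, and the second is new to our knowledge. For $\epsmax\le1/3$ and large $n$, \cite[Theorem 2]{WCG26} gives an interval that knows neither $\sigma$ nor $\eps$ and has length of exactly this order. We do not reprove that upper bound. Together with Theorem~\ref{thm:unknown}, it determines the minimax length for unknown variance when $\epsmax\le1/3$.

\section{Discussions}\label{sec:discussion}
\subsection{Why the Two Bounds Meet}
Both proofs rest on one second-order effect. At frequencies up to $T$, moving the dominant atom by $b$ costs contamination mass of order $b^2T^2$. This appears in the upper bound as \eqref{eq:fejer}, with $T=\sqrt k$, and in the lower bound as the estimate for $\|h\|_1$. The noise permits frequencies up to $T\asymp\sqrt\ell$, and the mass that can go unnoticed is of order $\eps\vee n^{-1/2}$. Equating the two masses gives \eqref{eq:rate}.

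\subsection{The Original Certification Interval}
Theorem 1 of \cite{WCG26} is phrased for one particular interval, whose analysis is brief once a pilot is available. For completeness, we record that version too, again with $\sigma=1$.

A \emph{pilot} is an estimator $\widetilde\theta$ such that $|\widetilde\theta-\theta|\le M/\sqrt{\log(en)}$ with probability at least $1-\delta/2$, uniformly over the model, for all large $n$. Here $M$ depends only on $\delta$ and $\epsmax$. By Theorem~\ref{thm:upper}, applied with $\delta/2$ and $\eps=\epsmax$, the midpoint of \eqref{eq:CI} is a pilot.

\begin{Proposition}[\cite{WCG26}, Theorem 1]\label{prop:original}
Take any pilot and any $\kappa\ge\sqrt2\vee(M/\pi)$. Consider the set of $\mu$ with $|\mu-\widetilde\theta|\le M/\sqrt{\log(en)}$ such that
\[
\big|2e^{t^2/2}\phi_n(t)-e^{\im\mu t}\big|\le1+\Delta(t),\qquad\Delta(t)=2\kappa e^{t^2}\sqrt{8\log(10/\delta)/n},
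\]
for all $t=\sqrt k/\kappa$ with $1\le k\le\lceil\log(en)\rceil$. There are constants $C$ and $N$, depending only on $\delta$, $\epsmax$ and $\kappa$, such that for $n\ge N$ this set contains $\theta$ and has diameter at most $C\rho(n,\eps)$ with probability at least $1-\delta$.
\end{Proposition}
Appendix~\ref{app:original} gives the remaining step, which condenses the argument of \cite{WCG26}.

\begin{thebibliography}{MVGS26}
\bibitem[CJ10]{CJ10} T.~T. Cai and J.~Jin. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{The Annals of Statistics}, 38:100--145, 2010.
\bibitem[CM47]{CM47} R.~H. Cameron and W.~T. Martin. Fourier--Wiener transforms of functionals belonging to $L_2$ over the space $C$. \emph{Duke Mathematical Journal}, 14, 1947.
\bibitem[DGKL26]{DGKL26} I.~Diakonikolas, C.~Gao, D.~M. Kane, and Y.~Luo. Adaptive robust confidence sets in high dimensions. arXiv:2610.15723, 2026.
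\bibitem[DIKL26]{DIKL26} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, and S.~Liu. Sample complexity bounds for robust mean estimation with mean-shift contamination. arXiv:2602.22130, 2026.
\bibitem[Efr04]{Efr04} B.~Efron. Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{Journal of the American Statistical Association}, 99:96--104, 2004.
\bibitem[IS03]{IS03} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem[Jin08]{Jin08} J.~Jin. Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{Journal of the Royal Statistical Society, Series B}, 70:461--493, 2008.
\bibitem[KG25]{KG25} S.~Kotekal and C.~Gao. Optimal estimation of the null distribution in large-scale inference. \emph{IEEE Transactions on Information Theory}, 2025. arXiv:2401.06350.
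\bibitem[Kim14]{Kim14} A.~K.~H. Kim. Minimax bounds for estimation of normal mixtures. \emph{Bernoulli}, 20, 2014. arXiv:1112.4565.
\bibitem[LG24]{LG24} Y.~Luo and C.~Gao. Adaptive robust confidence intervals. arXiv:2410.22647, 2024.
\bibitem[MVGS26]{MVGS26} T.~Ma, K.~A. Verchand, C.~Gao, and R.~J. Samworth. Adaptive confidence intervals with missing data. arXiv:2609.28336, 2026.
\bibitem[SC90]{SC90} L.~A. Stefanski and R.~J. Carroll. Deconvoluting kernel density estimators. \emph{Statistics}, 21:169--184, 1990.
\bibitem[WCG26]{WCG26} Q.~Wang, S.~Chai, and C.~Gao. Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992, 2026.
\end{thebibliography}

\appendix
\section{Deferred Proofs of the Supplementary Results}
\subsection{Proof of Theorem~\ref{thm:unknown}}\label{app:unknown}
We follow the proof of Theorem~\ref{thm:lower}, with $a=\epsmax/3$ and $c$ small. Take $(b,T)=(cn^{-1/8},0)$ or, if $\eps>0$, $(b,T)=(c\eps^{1/4}/\sqrt\ell,\,2\sqrt\ell)$. In both cases,
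\[
b\le c,\qquad b^4T^4\le16c^4\eps,\qquad b^8e^{-T^2/4}\le c^8/n .
\]

\paragraph{The construction.} Let $Y$ take the values $1,\,-q,\,2q$ with probabilities proportional to $6q^3,\ 8q^2-2,\ q^2-1$. Direct substitution gives $\E Y=\E Y^3=0$. Fix $q>1$, depending only on $a$, so large that $Y=1$ with probability at least $1-a$.

Let $\Pi$ be the law of $bY$, and let $\Gamma=\cN(0,\tau^2)$ with $\tau^2=b^2\E Y^2$. Then $\Pi$ and $\Gamma$ share their first three moments, and their fourth moments are $\lesssim b^4$. For small $c$, we have $\tau T\le1$. Define $W$ by $\widehat W(t)=e^{\tau^2t^2/2}\widehat{V_T}(t)$, so that $\Gamma*W=V_T$. Set
\[
h=(\Pi-\Gamma)*W,\qquad\lambda_0=\Pi+\Gamma*h_-,\qquad\lambda_1=\Gamma*(\delta_0+h_+),
\]
and define $m_i$, $\nu_i$ and $P_i$ by \eqref{eq:damping}.

\paragraph{The atoms.} The functions $u\mapsto e^{\beta u^2/2}\widehat V(u)$ with $\beta\in[0,1]$ form a bounded set in Schwartz space. Taking $\beta=\tau^2T^2$ and rescaling gives $\|W^{(4)}\|_1\lesssim T^4$. By Taylor's formula,
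\[
\|h\|_1\le\frac{\|W^{(4)}\|_1}{24}\int y^4\dif(\Pi+\Gamma)(y)\lesssim b^4T^4 .
\]
So for small $c$, we again have $\|h\|_1\le a\eps$ and $b^2/2\le a$. As in \eqref{eq:atoms}, $\nu_0(\{b\})\ge1-\epsmax$ and $m_0\ge1/2$.

To identify $P_1$, put $v=1+\tau^2$. Completing the square gives the identity of measures
\[
e^{-x^2/2}\,\cN(y,\tau^2)(\mathrm dx)=v^{-1/2}e^{-y^2/(2v)}\,\cN(y/v,\tau^2/v)(\mathrm dx).
\]
The coefficient on the right is largest at $y=0$. Hence $\nu_1$ is a location mixture of Gaussians of variance $\tau^2/v$, in which the centered component has weight at least $1/(1+\|h\|_1)\ge1-\eps$. Thus $P_1=P_{0,\sigma_1,\eps,Q}$ for some $Q$, where $\sigma_1^2=1+\tau^2/v\in[1,2]$. In particular, $p_1(z)\ge g(z/\sigma_1)/(2\sigma_1)\ge g(z)/4$.

\paragraph{The divergence.} The matched moments and \eqref{eq:V} give
\[
\big|\widehat\lambda_0(t)-\widehat\lambda_1(t)\big|=\big|\widehat\Pi(t)-\widehat\Gamma(t)\big|\big(1-\widehat{V_T}(t)\big)\lesssim b^4t^4\,\mathbf 1\{|t|\ge T\}.
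\]
By Lemma~\ref{lem:damping}, $\chi^2(P_0,P_1)\lesssim b^8e^{-T^2/4}\,\E[Z^8e^{Z^2/4}]\lesssim c^8/n$.

Now rescale both laws by $\sigma/\sigma_1$. This preserves the divergence and gives $P_1$ the prescribed noise variance $\sigma^2$. The rescaled $P_0$ has null location $b\sigma/\sigma_1$ and a different noise variance, at which coverage is also assumed. For small $c$, Lemma~\ref{lem:test} gives $r\ge b\sigma/\sqrt2$ for both choices of $b$. \qed

\subsection{Proof of Proposition~\ref{prop:original}}\label{app:original}
Apply Hoeffding's inequality to the real and imaginary parts of $\phi_n$. It gives $|\phi_n(t)-\phi(t)|\le\sqrt{8k\log(10/\delta)/n}$ at every $t=\sqrt k/\kappa$, except with probability at most $\sum_{k\ge1}4(\delta/10)^{2k}<\delta/2$. Work on this event and on the event that the pilot succeeds. Since $\sqrt k=\kappa t\le\kappa e^{t^2/2}$, we have $|2e^{t^2/2}\phi_n(t)-2\widehat\nu(t)|\le\Delta(t)$. As $|2\widehat\nu(t)-e^{\im\theta t}|\le(1-2\eps)+2\eps=1$, the point $\theta$ is retained.

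Any retained $\mu$ satisfies $|2\widehat\nu(t)-e^{\im\mu t}|\le1+2\Delta(t)$. Multiplying by $e^{-\im\theta t}$ and taking real parts gives
\[
1-\cos(t(\mu-\theta))\le4\eps+2\Delta(t).
\]
Choose $k=\lceil\ell/8\rceil$. For large $n$, we have $k\le\log(en)/4$, and so $t|\mu-\theta|\le M/\kappa\le\pi$. The left side is then at least $2t^2(\mu-\theta)^2/\pi^2$. Since $e^{t^2}\le e^{k/2}\le e^{\ell/2}=\sqrt{en}\,\epsbar$, the right side is at most a constant times $\epsbar$. Hence $(\mu-\theta)^2\le C'\epsbar/\ell\le C'\rho(n,\eps)^2$, where $C'$ depends only on $\delta$ and $\kappa$. \qed

\end{document}
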